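\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{teono}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\mc}{\mathcal}
\newcommand{\OP}{\mathcal O_{\mathcal P}}
\newcommand{\FP}{F_{\mathcal P}}
\newcommand{\U}{\mathrm U}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\simil}{\operatorname{sim}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[The halo conjecture over Shimura curves]{The halo conjecture for $p$-adic modular forms over Shimura curves}
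\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weight map of the eigencurve that Brasca attached to a Shimura curve over a totally real field $F$ and a prime $\mc P$ above $p$. We prove that, locally on the weight space, the eigencurve is a disjoint union of finite flat covers exactly outside the closure of the integer weights. No assumption is made on the completion $\FP$. We deduce that the halo conjecture holds for this eigencurve if and only if $\FP=\Q_p$. In every other case, only finitely many components over a boundary annulus have finite degree.
\end{abstract}

\maketitle

\section*{Introduction}
Let $p$ be an odd prime. The eigencurve of Coleman and Mazur \cite{CM} parametrizes overconvergent eigenforms of finite slope. Its map to the weight space is finite locally on the source. This says little about the part of the eigencurve above a given disc, since the radius on which an eigenform is known to move in a finite family shrinks as its slope grows. Let us say that an eigencurve \emph{splits} over an open subset $\mc V$ of the weight space if the inverse image of $\mc V$ is a disjoint union of spaces that are finite and flat over $\mc V$.

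The \emph{halo conjecture} \cite[Conjecture~1.2]{LWX}, which comes from \cite{CM} and \cite{BK}, has three parts. The eigencurve should split over a boundary annulus of the weight space. On each piece, the slope should be proportional to the valuation of the coordinate. Finally, the ratios should form finitely many arithmetic progressions, apart from finitely many terms. Liu, Wan, and Xiao proved this for definite quaternion algebras over $\Q$ in \cite{LWX}, and Diao and Yao proved it for modular curves in \cite{DY}. Johansson and Newton \cite{JN} and Ren and Zhao \cite{RZ} obtained decompositions over totally real fields in which $p$ splits completely. For inert primes there are the computations of Birkbeck \cite{Bi} on Hilbert modular forms. Away from the boundary, the ghost conjecture of Bergdall and Pollack \cite{BP} predicts arithmetic progressions of slopes at every weight whose coordinate is not in $\Z_p$. It concerns $\GL_{2/\Q}$; see \cite{LTXZ} and \cite{Wa} for proofs under hypotheses on the residual representation.

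Now let $F$ be a totally real field and let $\mc P$ be any prime above $p$. We write $\OP$ for the ring of integers of $\FP$, $\varpi$ for a uniformizer, and $q$ for the order of the residue field. Let $\mc W$ be the curve of $\FP$-locally analytic characters of $\OP^\ast$. Extending the work of Kassaei \cite{Ka1} in integral weight, Brasca defined overconvergent modular forms of every weight in $\mc W$ over the unitary Shimura curves attached to $F$. The main result of \cite{Br} is the following.
\begin{teono}[Brasca]
The systems of eigenvalues of finite slope on these forms are parametrized by a rigid curve $\mc C$ over $\mc W$.
\end{teono}
This construction was generalized in \cite{Di} and \cite{BM}, and it was related to cohomology in \cite{BG}. We strengthen the theorem by finding where $\mc C$ splits. To our knowledge, no part of the halo conjecture had been decided for $\mc C$ when $\FP\neq\Q_p$.

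Let $\mc K\subseteq\mc W(\C_p)$ be the closure of the set of characters $x\mapsto x^k$, $k\in\Z$. It is a compact set. To each weight $\chi$ we attach a number $0<t(\chi)\leq q/(q-1)$ that measures its radius of analyticity (Definition~\ref{defi: t}). Near the boundary, $t(\chi)$ is proportional to the valuation of a Lubin--Tate coordinate, and $\mc W^{<\varepsilon}=\{t<\varepsilon\}$ is a finite union of annuli for small $\varepsilon$. Let $s_1(\chi)\leq s_2(\chi)\leq\cdots$ be the slopes in weight $\chi$, normalized as in Section~\ref{sec: curves}. Let $-2g$ be the Euler characteristic of the Shimura curve of Iwahori level at $\mc P$. Our main result is the following (Theorems~\ref{teo: local} and~\ref{teo: halo}).
\begin{teono}
Let $\mc V\subseteq\mc W$ be an affinoid subdomain, and let $\varepsilon>0$ be small.
\begin{enumerate}
\item There is a finite covering of $\mc V$ by affinoids over which $\mc C$ splits if and only if $\mc V\cap\mc K=\emptyset$.
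\item If $\mc V\cap\mc K=\emptyset$, there are $m,i_0\geq1$ such that
\[
s_{i+gqm}(\chi)=s_i(\chi)+(q-1)m\,t(\chi)<\infty
\]
for all $\chi\in\mc V$ and all $i\geq i_0$.
\item If $\FP=\Q_p$, all three parts of the halo conjecture hold for $\mc C$.
\item If $\FP\neq\Q_p$, all but finitely many irreducible components of $\mc C$ over $\mc W^{<\varepsilon}$ have infinite degree, and $\mc C$ splits over no boundary annulus.
\end{enumerate}
\end{teono}

In Section~\ref{sec: curves} we recall what we need from \cite{Br}, and we represent $\U$ on the cohomology of the Shimura curve by finitely many operators of an explicit shape. A reduction to free modules is also the starting point of \cite{DY}, where it depends on the cusps.

Sections~\ref{sec: char} and~\ref{sec: dist} use the Fourier theory of Schneider and Teitelbaum \cite{ST}. A weight outside $\mc K$ is an additive character times a function with a strictly larger radius of analyticity. As a result, the Iwahori subgroup acts on the Lubin--Tate disc by affine maps, up to operators that are local on smaller discs. We then compare Brasca's Fredholm determinant with those of the explicit operators, using the control argument of Stevens \cite{St} and a density argument in the style of Chenevier \cite{Ch}.

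Sections~\ref{sec: periodic} and~\ref{sec: U} contain the main step. We show that $\U$ almost commutes, up to a scalar, with multiplication by a large power of one function, and that this forces its slopes to be exactly periodic. This multiplication plays at every weight the part that the theta operator plays at classical weights in \cite{LWX}.

In Section~\ref{sec: eigen} we prove the theorem. Both failures of splitting have the same cause. Large slopes are proportional to $t(\chi)$ up to a bounded error, while the sum of the slopes on a finite component is the valuation of a unit. This valuation is constant on a disc. When $\FP\neq\Q_p$ it is constant on a boundary annulus too, because of the Galois action that prevents $\mc W$ from being a union of discs over a finite extension of $\FP$ \cite[Lemma~3.9]{ST}. Part (3) is proved by applying the method of \cite{LWX} to our explicit operators.

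\section{Shimura curves and modular forms}\label{sec: curves}
We keep the hypotheses of \cite{Br}, whose setting is that of \cite{Ca}. Thus $F\neq\Q$, and $B$ is a quaternion algebra over $F$ that is split at $\mc P$ and at exactly one infinite place $\tau$. The field $E$ is the compositum of $F$ with an imaginary quadratic field in which $p$ splits. On the $\Q$-group $\tilde G=(B^\ast\times E^\ast)/F^\ast$ we set $\simil(b,z)=\operatorname{Nrd}(b)\operatorname{N}_{E/F}(z)$, and $G$ is the subgroup where $\simil$ is rational. The group $\GL_2(\FP)$ is a direct factor of $G(\Q_p)$. We fix a level away from this factor, small enough to be neat.

\begin{notation}
The valuation $v$ of $\C_p$ satisfies $v(\varpi)=1$, and $e=v(p)$. Rigid spaces are over $\C_p$, and the numbers that define radii of affinoids are rational. A \emph{Fredholm series} is an entire series in $X$ with constant term $1$. Its \emph{slopes} are the valuations of the inverses of its zeros, with multiplicities. Let $\Sigma$ be the monoid of matrices $\mat abcd$ over $\OP$ with $\varpi\mid c$, $d\in\OP^\ast$, and nonzero determinant, and let $I$ be its group of units. We set $\det_0\gamma=\varpi^{-v(\det\gamma)}\det\gamma$ and
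\[
\eta=\mat\varpi001,\quad n_a=\mat1a01,\quad \bar n_a=\mat10{\varpi a}1,\quad I^{\pm}=I\cap\eta^{\pm1}I\eta^{\mp1}.
\]
With $\mc T=\{a\in\OP: a^q=a\}$, we have $I=\coprod_{a\in\mc T}n_aI^+=\coprod_{a\in\mc T}I^-\bar n_a$.
\end{notation}

Let $M$ be the Shimura curve of level $I$ at $\mc P$. A point of $M$ gives an abelian variety $A$, the Tate module $T_\varpi(A)\cong\OP^2$ of its one-dimensional $\varpi$-divisible group, and a line $C\subseteq T_\varpi(A)/\varpi$. The invariant differentials of this $\varpi$-divisible group form a line bundle $\underline\omega$. Each of the $q$ lines $C'\neq C$ defines an isogeny $\pi_{C'}\colon A\to A'$ to another point of $M$ \cite[Section~7]{Br}. We use the normalization
\[
\U=\varpi^{-1}\sum_{C'}\pi_{C'}^\ast,
\]
which is $q/\varpi$ times the one of \cite{Br}. We need the following facts.
\begin{enumerate}
\item[(a)] The series $P(\chi,X)=\det(1-X\U)$ on overconvergent forms of weight $\chi$ is a Fredholm series over $\mc W$. At an integer $k$ it is the determinant on overconvergent sections of $\underline\omega^{\otimes k}$ \cite[Sections~6 and~7]{Br}.
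\item[(b)] The eigencurve $\mc C$ is finite and surjective over the zero locus $\mc Z$ of $P$. Locally, its ring of functions is an algebra of endomorphisms of a finite projective module over an affinoid of the smooth curve $\mc W$ \cite{Br,Bu}. In particular $\mc C$ is flat over $\mc W$.
\item[(c)] In integer weight $k$, generalized eigenforms of slope less than $k-1$ belong to $H^0(M,\underline\omega^{\otimes k})$ \cite[Theorem~5.1]{Ka2}.
\item[(d)] A Fredholm series over a smooth connected curve is uniquely a product of irreducible Fredholm series, and these define the irreducible components of its zero locus \cite[Section~1.3]{CM}, \cite[Section~4]{Co}.
\end{enumerate}

\subsection{Free models}
Let $Y=M(\C)$. Its Euler characteristic is $-2g$, and $g>0$. Let $\tilde Y\to Y$ be the covering that parametrizes the isomorphisms $\iota\colon T_\varpi(A)^\vee\to\OP^2$ under which the linear forms that kill $C$ modulo $\varpi$ become the vectors with second coordinate divisible by $\varpi$. It is a principal covering under the discrete group $I$. The $q$ lattices $\pi_{C'}^\ast T_\varpi(A')^\vee$ correspond under $\iota$ to the lattices $n_a\eta\OP^2$. The one with $a=0$ gives a map
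\[
\theta\colon\tilde Y\to\tilde Y,\qquad (A,\iota)\mapsto(A',\eta^{-1}\iota\pi_{C'}^\ast).
\]
This is the translation by an element of $G(\A^f)$ whose components outside $\GL_2(\FP)$ are central. So $\theta$ is a homeomorphism, and $\theta\gamma=(\eta^{-1}\gamma\eta)\theta$ for $\gamma\in I^+$.

If $D$ is a left $\Sigma$-module, then $H^\ast(Y,D)$ is computed by the $I$-equivariant maps $\phi$ from singular chains of $\tilde Y$ to $D$. It carries the operator
\begin{equation}\label{eq: U}
(\U\phi)(y)=\sum_{a\in\mc T}n_a\eta\,\phi(\theta(n_a^{-1}y)).
\end{equation}

\begin{defi}
Let $\alpha\colon D\to D^q$ and $\beta\colon D^q\to D$ be given by
\[
\alpha(\mu)=(\bar n_a\mu)_{a\in\mc T},\qquad \beta((\mu_a)_a)=\sum_{a\in\mc T}n_a\eta\mu_a.
\]
For $r\geq1$ and $\Theta\in\GL_{rq}(\Z[I^-])$, we write $\U_\Theta$ for the endomorphism $\beta\circ\Theta\circ\alpha$ of $D^r$.
\end{defi}
The point of the next statement is that the matrices are invertible.
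\begin{prop}\label{prop: model}
There are finitely many integers $r_j$, with $\sum_j(-1)^{j+1}r_j=2g$, and matrices $\Theta_j\in\GL_{r_jq}(\Z[I^-])$ with the following property. Functorially in $D$, the groups $H^\ast(Y,D)$ are computed by a complex with terms $D^{r_j}$, on which the $\U_{\Theta_j}$ form an endomorphism that induces $\U$.
\end{prop}
\begin{proof}
A triangulation of $Y$ gives a bounded complex $L$ of finite free $\Z[I]$-modules that is homotopy equivalent to the singular chains of $\tilde Y$. Let $L^\pm$ be its restrictions to $I^\pm$. We view both over $\Z[I^-]$, using conjugation by $\eta$. In each degree they have the same rank, a multiple of $q$, and $\theta$ gives a homotopy equivalence $L^+\to L^-$. The cone of $\theta$ is a bounded acyclic complex of free modules. Hence the exact sequence
\[
0\to L^+\to L^-\oplus\operatorname{Cone}(\mathrm{id}_{L^+})\to\operatorname{Cone}(\theta)\to0,
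\]
whose first map has first component $\theta$, splits.

Each of the two cones is a sum of complexes $N_j\xrightarrow{1}N_j$, in degrees $j+1$ and $j$, with $N_j$ stably free of the same rank as $L^+_j$. We add to both cones the same complexes of this kind, free of large ranks divisible by $q$. The two cones then become isomorphic to $L_0^+$ and $L_0^-$, for one contractible complex $L_0$ of finite free $\Z[I]$-modules. After replacing $L$ with $L\oplus L_0$, we can therefore assume that $\theta$ is an isomorphism.

If $(y_i)$ is a basis of $L_j$, then $(n_a^{-1}y_i)$ and $(\bar n_ay_i)$ are bases of $L_j^+$ and $L_j^-$. Let $\Theta_j$ be the matrix of $\theta$ in these bases. Formula \eqref{eq: U} on $\operatorname{Hom}_I(L_j,D)=D^{r_j}$ is then $\U_{\Theta_j}$.
\end{proof}

\subsection{Modular forms of integral weight}
Let $V_k=\operatorname{Sym}^{k-2}(\C_p^2)\otimes\det_0$.
\begin{lemma}\label{lemma: ES}
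Let $k\geq3$. Then $H^j(Y,V_k)=0$ for $j\neq1$, and there is a $\U$-equivariant injection $H^0(M,\underline\omega^{\otimes k})\to H^1(Y,V_k)$. There is $c_0$, independent of $k$, such that each eigenvalue with slope in $(c_0,k-c_0)$ has twice the multiplicity in the target that it has in the source.
\end{lemma}
\begin{proof}
The vanishing holds because the fundamental groups of $Y$ are Zariski dense in $\operatorname{SL}_2$. We identify $\C_p$ and $\C$ as extensions of $E$. The local system attached to $\C_p^2$ is a summand of the relative $H^1$ of the universal abelian scheme, and its vector bundle $\mc H$ has Hodge subbundle $\underline\omega$. The Kodaira--Spencer isomorphism $\underline\omega^{\otimes2}\cong\det\mc H\otimes\Omega^1_M$ commutes with isogenies. So $H^0(M,\underline\omega^{\otimes k})$ is the holomorphic part of $H^1(Y,V_k)$. The two operators $\U$ agree, since the passage from $\det$ to $\det_0$ accounts for the factor $\varpi^{-1}$.

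By Matsushima's formula, a representation $\pi_f$ of $G(\A^f)$ contributes to the holomorphic and antiholomorphic parts with the automorphic multiplicities of $\pi_\infty^+\otimes\pi_f$ and $\pi_\infty^-\otimes\pi_f$. Here $\pi_\infty^\pm$ are two discrete series, exchanged by any $g_\infty\in\tilde G(\R)$ with $\simil(g_\infty)$ negative at $\tau$. Suppose that the two multiplicities differ. It is enough to show that the slopes coming from $\pi_f$ lie at bounded distance from $k\Z$. We argue as in \cite{LL}.

Let $\epsilon$ be the composite of $\simil$ with the quadratic character of $E/F$. By the Hasse--Schilling norm theorem, its kernel is generated by $\tilde G(\Q)$, $G(\A)$, and the center of $\tilde G(\A)$. So conjugation by $\ker\epsilon$ preserves automorphic multiplicities. Since $\epsilon(g_\infty)=-1$, it follows that for each prime $l$ the character $\epsilon$ is trivial on the stabilizer in $\tilde G(\Q_l)$ of the class of $\pi_l$.

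Every cuspidal representation of $G$ occurs in the restriction of a cuspidal representation $\tilde\pi$ of $\tilde G$ \cite[Theorem~1.1.1]{LS}. In our case Clifford theory gives $\tilde\pi_l\otimes\epsilon\cong\tilde\pi_l$ for all $l$. Hence the Jacquet--Langlands transfer of the $B^\ast$-component of $\tilde\pi$ is induced from a Hecke character of $E$ \cite{LL}. As $\mc P$ splits in $E$, the $\GL_2(\FP)$-component of $\pi_f$ is a principal series, induced from the components at one place above $\mc P$ of two Hecke characters of $E$. Their infinity types are read from $\pi_\infty^\pm$. The exponents are bounded away from $\tau$, and above $\tau$ they lie at bounded distance from $\{0,\pm k\}$. The valuation of such a character at $\varpi$ is, up to sign, a sum of some of its exponents, so it lies at bounded distance from $k\Z$. Finally, the central components of $\theta$ act by an automorphism that preserves a lattice in $H^1(Y,V_k)$, so they do not change the slopes.
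\end{proof}

\section{Locally analytic characters}\label{sec: char}
\subsection{Fourier theory}
Let $\mc B$ be the open unit disc, with the Lubin--Tate group law $\oplus$ for which $[\varpi](Z)=Z^q+\varpi Z$. We have $[a](Z)=aZ$ for $a\in\mc T$. We use the following results of \cite[Sections~2 and~3]{ST}. There is an $\OP$-linear isomorphism $Z\mapsto\kappa_Z$ from $\mc B$ to the variety of locally analytic characters of $\OP$. For $z$ near $0$,
\[
\kappa_Z(z)=\exp(\Omega z\log_{\mc B}Z),\qquad v(\Omega)=\frac e{p-1}-\frac1{q-1}.
\]
The rule $\mu(Z)=\mu(\kappa_Z)$ identifies the locally analytic distributions on $\OP$ with $\mc O(\mc B)$. For $\sigma$ in the absolute Galois group of $\FP$, we have
\begin{equation}\label{eq: Galois}
\sigma\circ\kappa_Z=\kappa_{[\varrho(\sigma)](\sigma Z)},
\end{equation}
where $\varrho$ is the cyclotomic character divided by the Lubin--Tate character.

For $s>0$, let $\mc B[s]=\{v(Z)\geq s\}$ and $D_s=\mc O(\mc B[s])$. For a rational $u$, let $\mc N_u$ be the union of the discs $v(z-a)\geq u$, with $a\in\OP$. A function on $\OP$ is \emph{$u$-analytic} if it extends analytically to $\mc N_u$. All spaces of functions have the supremum norm. If $u>-1$, then $\mc N_u$ is stable under the M\"obius action of $I$, and
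\begin{equation}\label{eq: plus}
\varpi\,\mc N_u\cdot\mc N_u\subseteq\mc N_{u^+},\qquad\text{where }u^+=\min(u+1,2u+1)>u.
\end{equation}
We define a decreasing homeomorphism $\ell\colon(0,\infty)\to\R$ by
\[
\ell(s)=\tfrac1{q-1}-s\ \text{ if }s\geq\tfrac1{q-1},\qquad\ell(s)=\ell(qs)+1\ \text{ if }s\leq\tfrac1{q-1}.
\]
\begin{lemma}\label{lemma: Fourier}
\begin{enumerate}
\item For $s<q/(q-1)$, the map $D_s^q\to D_{s/q}$ that sends $(\mu_a)_{a\in\mc T}$ to $\sum_a\kappa_Z(a)\mu_a([\varpi]Z)$ is bijective. It has norm at most $1$, and its inverse has norm at most $|q|^{-1}$.
\item The character $\kappa_Z$ is $u$-analytic if and only if $u>\ell(v(Z))$. It then has absolute value $1$ on $\mc N_u$.
\item If $u<\ell(s)$, there is $c_1=c_1(s,u)$ such that $|\mu(f)|\leq c_1\|\mu\|_{\mc B[s]}\|f\|_{\mc N_u}$ for all $\mu\in\mc O(\mc B)$ and all $u$-analytic $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
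(1) The map $[\varpi]\colon\mc B[s/q]\to\mc B[s]$ is a Galois \'etale cover with group $\ker[\varpi]$. The functions $\kappa_Z(a)$ have absolute value $1$ and transform by the $q$ characters of this group. We conclude by projecting to the eigenspaces.

(2) Let $u\leq0$. The Taylor series of $\kappa_Z$ converges on $\mc N_u$ if and only if $v(\log_{\mc B}Z)>\frac1{q-1}-u$. It then represents the character attached to $\exp_{\mc B}(\log_{\mc B}Z)$. So $\kappa_Z$ is $u$-analytic if and only if $v(Z)>\frac1{q-1}-u$. For $u>0$, the character $\kappa_Z$ is $u$-analytic if and only if $\kappa_{[\varpi]Z}$ is $(u-1)$-analytic, and we use induction. The extension is again a character, so it has no zeros, and it has absolute value $1$.

(3) Let $s\geq\frac1{q-1}$ and $\|\mu\|_{\mc B[s]}\leq1$. On the open disc $v(Z)>s$ the function $\Omega\log_{\mc B}Z$ is a coordinate, and $\mu(z^n)$ is the $n$-th derivative of $\mu$ at $0$ in this coordinate. Hence
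\[
v(\mu(z^n))\geq v(n!)-n(s+v(\Omega))=n\ell(s)-O(\log(n+1)),
\]
and the claim follows. For smaller $s$, we write $\mu$ as in (1), with $\mu_a\in\mc O(\mc B)$. Then $\mu(f)=\sum_a\mu_a(f(a+\varpi z))$, which reduces the pair $(s,u)$ to $(qs,u-1)$.
\end{proof}

\subsection{The radius of a weight}
\begin{defi}\label{defi: t}
For $\chi\in\mc W$, let $f_\chi(z)=\chi(1+\varpi z)$. Let $u_\chi$ be the infimum of the $u>-1$ such that $f_\chi$ is $u$-analytic. We define $t(\chi)\in(0,q/(q-1)]$ by $\ell(t(\chi))=u_\chi$.
\end{defi}
For example, if $\psi$ has conductor $\varpi^n$ with $n\geq2$, then $t(x^k\psi)=q^{2-n}/(q-1)$.

The torsion subgroup of $\OP^\ast$ is cyclic, so each component of $\mc W$ contains an integer $k$, and the integers are Zariski dense in $\mc W$. If $\varpi^j\log\OP^\ast\subseteq\OP$, the map
\begin{equation}\label{eq: cover}
Z\mapsto\chi_Z,\qquad\chi_Z(x)=x^k\kappa_Z(\varpi^j\log x),
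\end{equation}
identifies the component of $k$ with the quotient of $\mc B$ by a finite subgroup. The logarithm is an isometry near $1$, so Lemma~\ref{lemma: Fourier} gives $t(\chi_Z)=q^{j+1}v(Z)$ whenever either side is small. Thus $\mc W^{<\varepsilon}$ has one annulus in each component for small $\varepsilon$, and $t$ has a positive lower bound on each affinoid.

Let $\nu$ be the derivative of $\chi$ at $1$. Near $x=0$, the function $\chi(1+x)$ is given by the binomial series $(1+x)^\nu$. The set $\mc K$ consists of the $\chi$ for which $\nu\in\Z_p$ and this formula holds on all of $\varpi\OP$.
\begin{lemma}\label{lemma: t}
We have $t(\chi)=q/(q-1)$ if and only if $\chi\in\mc K$, and $t$ is continuous at the points of $\mc K$. On an affinoid disjoint from $\mc K$, the function $t$ takes its values in a compact subinterval of $(0,q/(q-1))$.
\end{lemma}
\begin{proof}
Suppose that $\nu=a+p^jb$, with $a\in\Z$ and $|b|\leq1$. Then $(1+x)^\nu=(1+x)^a((1+x)^{p^j})^b$ converges on a disc that depends only on $j$, and whose radius tends to $1$ with $j$.

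Suppose instead that $\nu\notin\Z+p^j\mc O_{\C_p}$, and set $n=p^{j+1}$. If $a$ is an integer closest to $\nu$, then $v(\nu-i)\leq\min(v(a-i),je)$ for all $i\in\Z$. Summing over $0\leq i<n$, we find $v\binom\nu n\leq-e$. The binomial series has absolute value $1$ on each closed disc of radius less than $1$ where it converges. So it diverges for $v(x)<e/n$.

It follows that $u_{\chi_i}\to-1$ if and only if $\chi_i$ is eventually given by its binomial series on $1+\varpi\OP$ and the distance from $\nu_i$ to $\Z_p$ tends to $0$. Such a sequence has a subsequence that converges to a point of $\mc K$, and each sequence that converges to a point of $\mc K$ is of this kind. This gives all the claims.
\end{proof}

\begin{prop}\label{prop: linear}
For every $\delta>0$ there is $\delta'>0$ with the following property. Suppose that $u_\chi\geq-1+\delta$ and $u_\chi-\delta'\leq u<u_\chi$. Then $u>-1$, $u^+>u_\chi$, and
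\[
f_\chi=\kappa_Th,
\]
where $v(T)=t(\chi)$ and $h$ is $u$-analytic, of absolute value $1$ on $\mc N_u$.
\end{prop}
\begin{proof}
We choose $j$ such that $(1+x)^\nu$ converges for $v(x)\geq\delta/2$ whenever $\nu\in\Z+p^j\mc O_{\C_p}$. We set $n=p^{j+2}$ and take $\delta'<\min(1,\delta/2,e/n)$. The two inequalities follow.

We claim that there is $\xi\in\C_p$ such that $\exp(-\xi x)(1+x)^\nu$ converges for $v(x)\geq u+1$. If $\nu\in\Z+p^j\mc O_{\C_p}$, we take $\xi=0$. Otherwise, let $\xi^n=\prod_{0\leq l<n}(\nu-l)$ and $b_i=\xi^{-i}\prod_{0\leq l<i}(\nu-l)$. Writing $S$ for the shift of sequences, we have
\[
(1+x)^\nu=\sum_ib_i\frac{(\xi x)^i}{i!},\qquad\exp(-\xi x)(1+x)^\nu=\sum_i((S-1)^ib)_0\frac{(\xi x)^i}{i!}.
\]
We have $b_{i+n}=\rho(i)b_i$, where $\rho(y)=\prod_{0\leq l<n}(\nu-y-l)/(\nu-l)$. Since $|\nu-l|>|p|^j$ for all $l$, a reordering of the factors shows that $|\rho-1|\leq|p|$ on $\mc R=\Z+p^{j+1}\mc O_{\C_p}$. In particular $|b_i|$ is periodic. The first series converges for $v(x)>u_\chi+1$, so $v(\xi)+u_\chi+1\geq e/(p-1)$.

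For a polynomial $\varphi$, we have $(S^n-1)(\varphi b)=\varphi_1b$, where $\varphi_1(y)=\rho(y)\varphi(y+n)-\varphi(y)$. Here $\|\varphi_1\|_{\mc R}\leq|p|\,\|\varphi\|_{\mc R}$. Hence $\|(S^n-1)^lb\|\leq|p|^l\|b\|$. As $(S-1)^n\equiv S^n-1$ modulo $p\Z[S]$, the same bound holds for $(S-1)^{nl}b$. So the second series converges for $v(\xi x)>\frac e{p-1}-\frac en$, which proves the claim.

Let $h_0(z)=\exp(-\xi\varpi z)(1+\varpi z)^\nu$, on the disc $\mc D=\{v(z)\geq u\}$. We have
\[
f_\chi(y+z)=f_\chi(y)f_\chi(z)\Psi(y,z),\qquad\Psi(y,z)=f_\chi\Big(\frac{-\varpi yz}{(1+\varpi y)(1+\varpi z)}\Big).
\]
By \eqref{eq: plus}, the function $\Psi$ is analytic on $\mc N_u\times\mc N_u$. It has absolute value $1$, since the analytic extension of $\chi$ is a character. The function $h_0$ satisfies the same equation near $0$, hence on $\mc D$. So $|h_0|=1$, and $f_\chi/h_0$ is a locally analytic character of $\OP\cap\mc D$. We extend it to a character $\kappa_T$ of $\OP$, and we set $h=f_\chi/\kappa_T$. The formula $h(a+z)=h(a)h_0(z)\Psi(a,z)$, for $a\in\OP$ and $z\in\mc D$, extends $h$ to $\mc N_u$. Finally, $f_\chi$ and $\kappa_T$ are $u'$-analytic for the same $u'\geq u$. Since $u<u_\chi$, Lemma~\ref{lemma: Fourier} gives $\ell(v(T))=u_\chi$.
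\end{proof}

\section{Distributions and Fredholm determinants}\label{sec: dist}
In weight $\chi$, we let $\gamma=\mat abcd\in\Sigma$ act on $\mc O(\mc B)$ by
\[
(\gamma\mu)(f)=\mu\big({\det}_0\gamma\cdot\chi(cz+d)(cz+d)^{-2}f(\gamma z)\big),\qquad\gamma z=\frac{az+b}{cz+d}.
\]
For this action, $\beta$ is the map of Lemma~\ref{lemma: Fourier}(1).
\begin{prop}\label{prop: local}
Let $t<s'$ and $-1<u<\ell(s')<\ell(t)<u^+$. Suppose that $f_\chi=\kappa_Th$, where $v(T)\geq t$ and $h$ is $u$-analytic of norm $1$. For $\gamma\in I$, set $\gamma^\ast Z=[a/d](Z)\oplus[c/\varpi d](T)$. Then, for all $\mu\in\mc O(\mc B)$ and $Z\in\mc B[t]$,
\begin{equation}\label{eq: local}
|(\gamma\mu)(Z)|\leq c_1(s',u)\sup_{Z'\in\mc B[s']}|\mu(\gamma^\ast Z\oplus Z')|.
\end{equation}
\end{prop}
\begin{proof}
We have $\gamma z=\frac adz+\frac bd-\frac{cz}d\cdot\gamma z$. Hence $(\gamma\mu)(Z)=\mu(\kappa_{\gamma^\ast Z}f)$, where
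\[
f(z)=\det\gamma\cdot\chi(d)\,(cz+d)^{-2}\,h\Big(\frac{cz}{\varpi d}\Big)\,\kappa_Z\Big(\frac bd-\frac{cz}d\cdot\gamma z\Big).
\]
By \eqref{eq: plus} and Lemma~\ref{lemma: Fourier}(2), the function $f$ is $u$-analytic of norm $1$. The distribution $\mu(\kappa_{\gamma^\ast Z}\,\cdot)$ corresponds to the function $Z'\mapsto\mu(\gamma^\ast Z\oplus Z')$. We apply Lemma~\ref{lemma: Fourier}(3) to it.
\end{proof}
Let $\mc D\subseteq\mc B[t]$ be a coset of $\mc B[s]$, where $t\leq s\leq s'$. By the density of polynomials, $\gamma$ extends to a map $\mc O(\gamma^\ast\mc D)\to\mc O(\mc D)$ of norm at most $c_1$, and \eqref{eq: local} holds for this extension.

If $t<t(\chi)$, we can take $T=0$ and $h=f_\chi$. So $I$ acts on $D_t$, and $\U_\Theta$ maps $D_t^r$ continuously to $D_{t/q}^r$. It follows that $\U_\Theta$ is compact on $D_t^r$, and that
\[
P_\Theta(\chi,X)=\det(1-X\U_\Theta\mid D_t^r)
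\]
does not depend on $t<t(\chi)$. The matrix coefficients are analytic in $\chi$, and the bounds are uniform on affinoids for small $t$. So $P_\Theta$ is a Fredholm series over $\mc W$. We write $P_j=P_{\Theta_j}$.
\begin{prop}\label{prop: compare}
On each component of $\mc W$, every irreducible factor of $P$ divides $P_1$. Moreover
\[
P^2R_1\prod_{j\text{ even}}P_j=R_2\prod_{j\text{ odd}}P_j,
\]
where $R_1$ and $R_2$ are polynomials in $X$ whose irreducible factors divide $\prod_jP_j$.
\end{prop}
\begin{proof}
Let $k\geq3$ be an integer and fix $t$ with $\frac1{q-1}<t<\frac q{q-1}$. The moments of order at most $k-2$ give a $\Sigma$-equivariant surjection $D_t\to V_k$, with kernel $Z^{k-1}D_t$. On this kernel $\eta$ has norm at most $|\varpi|^{k-1}$, and the norms of the elements of $I$ are bounded independently of $k$. We enlarge $c_0$ so that all the $\U_{\Theta_j}$ have slopes at least $k-c_0$ there, and so that $c_0\geq1$. Then Proposition~\ref{prop: model}, Lemma~\ref{lemma: ES}, and fact (c) give the following.
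\begin{enumerate}
\item[(i)] A zero of $P(k,X)$ of slope less than $k-c_0$ is a zero of $P_1(k,X)$.
\item[(ii)] The function $P(k,X)^{-2}\prod_jP_j(k,X)^{(-1)^{j+1}}$ has no zeros or poles with slope in $(c_0,k-c_0)$.
\end{enumerate}
Let $Q$ be an irreducible factor of $P\prod_jP_j$. Its zero locus has points of integer weight. Each such point is a limit of points of the same slope whose weights are integers tending to $+\infty$. Almost all of these lie on no other component. So (i) gives the first claim.

Suppose now that $Q$ has a nonzero exponent in $P^{-2}\prod_jP_j^{(-1)^{j+1}}$. By (ii) and the same approximation, all the zeros of $Q(k,X)$ have slope at most $c_0$, for every integer $k$. The number of zeros of $P\prod_jP_j$ of slope at most $c_0$ is bounded on an affinoid that contains $\mc K$. So the product of all these $Q$ has bounded degree at the integers. By Zariski density it is a polynomial.
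\end{proof}

\section{Almost periodic operators}\label{sec: periodic}
Let $\mc E=\C_p\langle x\rangle^N$. Given $\lambda$ with $0<|\lambda|<1$, let $(\Delta f)(x)=f(\lambda x)$. For a bounded endomorphism $\Phi$ of $\mc E$ we set $P_\Phi(X)=\det(1-X\Phi\Delta)$. We write $|\cdot|_\rho$ for the Gauss norm of radius $\rho$.
\begin{prop}\label{prop: abstract}
Fix $N\geq1$, real numbers $b\geq1$ and $0<\lambda_-\leq\lambda_+<1$, positive integers $n_j$, and real numbers $\varepsilon_j\to0$. There is $m\geq1$ with the following property. Suppose that $\lambda_-\leq|\lambda|\leq\lambda_+$ and that $\Phi$ is an automorphism of $\mc E$ such that
\[
\|\Phi^{\pm1}\|\leq b,\qquad\|\Phi x^{n_j}-x^{n_j}\Phi\|\leq\varepsilon_j\ \text{ for all }j.
\]
Then the slopes of $P_\Phi$ form $Nm$ arithmetic progressions with common difference $mv(\lambda)$. Their first terms are bounded in terms of the fixed data.
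\end{prop}
\begin{proof}
\emph{Step 1: an upper bound.} For $n\geq0$, we write operators as block matrices for $\mc E=\mc E_{<n}\oplus x^n\mc E$, where $\mc E_{<n}$ consists of the polynomials of degree less than $n$. Thus $\Delta=\mat{\Delta_1}00{\Delta_2}$. We say that $\Psi$ is \emph{$n$-regular} if $\|\Psi\|\leq b$ and $\|\Psi_{11}^{-1}\|\leq b$. In this case
\[
1-X\Psi\Delta=\mat{\Psi_{11}}0{\Psi_{21}}1(1-\Gamma\Lambda)\mat{-X\Delta_1}001,
\]
where
\[
\Gamma=\mat{\Psi_{11}}0{\Psi_{21}}1^{-1}\mat1{\Psi_{12}}0{\Psi_{22}},\qquad\Lambda=\mat{(X\Delta_1)^{-1}}00{X\Delta_2}.
\]
Taking determinants, we obtain
\begin{equation}\label{eq: Xi}
P_\Psi(X)=\det(-X\Psi_{11}\Delta_1)\,\Xi_{\Psi,n},\qquad\Xi_{\Psi,n}=\det(1-\Gamma\Lambda).
\end{equation}
We view $\Xi_{\Psi,n}$ as a Laurent series in $X'=\lambda^nX$. The matrix $\Lambda$ is diagonal, with entries $\lambda^i/X'$ for $1\leq i\leq n$ and $\lambda^iX'$ for $i\geq0$, each repeated $N$ times. We have $\|\Gamma\|\leq b^3$. The expansion in principal minors gives
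\[
|\Xi_{\Psi,n}|_\rho\leq c_2(\rho):=\prod_{i\geq0}\max(1,b^3\rho\lambda_+^i)^N\max(1,b^3\rho^{-1}\lambda_+^i)^N.
\]
This bound does not depend on $n$. If $\|\Psi'-\Psi\|<1/b$, then $\Psi'$ is $n$-regular, $|\det\Psi'_{11}|=|\det\Psi_{11}|$, and $\|\Gamma'-\Gamma\|\leq b^5\|\Psi'-\Psi\|$. The same expansion gives
\begin{equation}\label{eq: Lip}
|\Xi_{\Psi',n}-\Xi_{\Psi,n}|_\rho\leq b^2c_2(\rho)\|\Psi'-\Psi\|.
\end{equation}

\emph{Step 2: a triangular approximation.} Let $\Phi^{(n)}$ be equal to $\Phi$ on $\mc E_{<n}$ and to $x^n\Phi x^{-n}$ on $x^n\mc E$. Then $\|\Phi^{(n)}-\Phi\|=\|\Phi x^n-x^n\Phi\|$. Suppose that this is less than $1/b$. Then $\Phi^{(n)}$ has an inverse of norm at most $b$, and it maps $x^n\mc E$ onto itself. Passing to the quotient, we see that $\Phi^{(n)}$ and $\Phi$ are $n$-regular. Since $\Phi^{(n)}$ is block triangular,
\begin{equation}\label{eq: shift}
P_{\Phi^{(n)}}(X)=\det(1-X\Phi_{11}\Delta_1)\,P_\Phi(\lambda^nX).
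\end{equation}
So $\Xi_{\Phi^{(n)},n}=\det(1-(X\Phi_{11}\Delta_1)^{-1})P_\Phi(X')$. Both factors have constant term $1$, hence $|\Xi_{\Phi^{(n)},n}|_1\geq1$.

\emph{Step 3: a lower bound.} We fix $n=n_j$, where $b^2c_2(1)\varepsilon_j<1$. Multiplication by $x^n$ is an isometry, so $\|\Phi x^{ln}-x^{ln}\Phi\|\leq\varepsilon_j$ for all $l\geq0$. By Step 2 and \eqref{eq: Lip}, we have $|\Xi_{\Phi,ln}|_1\geq1$. Gauss norms are logarithmically convex, so $|\Xi_{\Phi,ln}|_\rho\,|\Xi_{\Phi,ln}|_{1/\rho}\geq1$. Therefore
\[
|\Xi_{\Phi,ln}|_\rho\geq c_2(\rho)^{-1}\qquad\text{for all }\rho>0\text{ and }l\geq0.
\]

\emph{Step 4: stability of the whole polygon.} We choose $\delta>0$ such that $b^2c_2(\rho)^2\delta<1$ for $1\leq\rho\leq\lambda_-^{-n}$. Let $\|\Psi-\Phi\|\leq\delta$. By \eqref{eq: Lip} and Step 3, we have $|\Xi_{\Psi,ln}|_\rho=|\Xi_{\Phi,ln}|_\rho$ for all these $\rho$ and all $l$. By \eqref{eq: Xi}, this gives $|P_\Psi|_\rho=|P_\Phi|_\rho$ for every $\rho\geq1$. The case $l=0$ also gives $|P_\Psi-P_\Phi|_1<1$, so the equality holds for $\rho\leq1$ too. Hence $P_\Psi$ and $P_\Phi$ have the same Newton polygon.

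We now take $m=n_{j'}$, where $\varepsilon_{j'}\leq\delta$, and $\Psi=\Phi^{(m)}$. By \eqref{eq: shift}, the multiset of slopes of $P_\Phi$ is the union of its own translate by $mv(\lambda)$ with the $Nm$ slopes of $\Phi_{11}\Delta_1$. The latter are bounded because $\Phi$ is $m$-regular. The proposition follows by iteration.
\end{proof}

\section{The $\U$ operator}\label{sec: U}
\begin{prop}\label{prop: U}
Let $\Theta\in\GL_{rq}(\Z[I^-])$, and let $J\subseteq(0,q/(q-1))$ be a compact interval. There is $m\geq1$ such that, whenever $t(\chi)\in J$, the slopes of $P_\Theta(\chi,X)$ form $rqm$ arithmetic progressions with common difference $(q-1)m\,t(\chi)$. Their first terms are bounded independently of $\chi$.
\end{prop}
\begin{proof}
The statement for $m$ implies the one for each multiple of $m$. By compactness, we may therefore assume that $J=[t_-,t_+]$ is a small neighborhood of a given point. We can then choose one $u$ to which Proposition~\ref{prop: linear} applies for all $\chi$ with $t(\chi)\in J$, and numbers $s,s'$ such that
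\[
t_+<s<s'<\min\Big(qt_-,\frac q{q-1}\Big),\qquad u<\ell(s').
\]
All the bounds below are uniform in $\chi$. We write $f_\chi=\kappa_Th$, and we apply Proposition~\ref{prop: local} with $t=t(\chi)=v(T)$.

Let $v(\xi)=s/q$, and set
\[
\lambda=-T^{q-1},\qquad \Pi(Z)=\prod_{a\in\mc T}(Z-aT)=Z^q+\lambda Z.
\]
Let $\mc S$ be the disjoint union of the discs $aT\oplus\mc B[s]$, for $a\in\mc T$. Since $s/q<t<s$,
\[
\mc B[s/q]=\{|\Pi|\leq|\xi^q|\},\qquad\mc S=\{|\Pi|\leq|\lambda\xi^q|\}.
\]
We let $x$ act on the three spaces $D_{s/q}$, $\mc O(\mc S)$, and $D_s$ by multiplication by $\Pi/\xi^q$, $\Pi/\lambda\xi^q$, and $Z/\xi^q$ respectively. The first two are free over $\C_p\langle x\rangle$ with basis $1,Z,\ldots,Z^{q-1}$. This basis becomes orthonormal if we divide $Z$ by $\xi$ in the first case and by $T$ in the second. So both $D_{s/q}^r$ and $\mc O(\mc S)^r$ are identified with $\mc E=\C_p\langle x\rangle^{rq}$, with uniformly equivalent norms. The restriction from $\mc B[s/q]$ to $\mc S$ becomes $\Delta$.

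By continuity, the operator $\U_\Theta$ on $D_{s/q}^r$ is $\Phi\Delta$, where $\Phi$ is the composite
\[
\mc O(\mc S)^r\xrightarrow{\ \alpha\ }D_s^{rq}\xrightarrow{\ \Theta\ }D_s^{rq}\xrightarrow{\ \beta\ }D_{s/q}^r.
\]
We check that these maps are defined, and that they are bounded with bounded inverses. We have $(\bar n_a^{\pm1})^\ast Z=Z\oplus[\pm a](T)$, so $\bar n_a$ and $\bar n_a^{-1}$ give inverse maps between $\mc O(aT\oplus\mc B[s])$ and $D_s$. This treats $\alpha$. We have $v([\varpi]T)\geq\min(qt,t+1)>s'$, so $I^-$ acts on $D_s$. This treats $\Theta$. For $\beta$ we use Lemma~\ref{lemma: Fourier}(1).

Let $n_j=(q-1)p^j$. We claim that the commutator of each of the three maps with $x^{n_j}$ tends uniformly to $0$. For numbers of absolute value at most $1$, we write $y\equiv y'$ if $v(y-y')$ exceeds a positive constant independent of $\chi$. This implies that $y^{n_j}-y'^{\,n_j}$ tends uniformly to $0$. For $Z\in\mc B[s]$ and $Z'\in\mc B[s']$, we have
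\[
\frac{\Pi(aT\oplus Z\oplus Z')}{\lambda\xi^q}\equiv\frac Z{\xi^q},\qquad\frac{\gamma^\ast Z\oplus Z'}{\xi^q}\equiv\zeta_\gamma\frac Z{\xi^q}\quad(\gamma\in I^-),
\]
where $\zeta_\gamma^{q-1}=1$. The first congruence holds because $\prod_{a'\neq a}(a-a')\equiv-1$. Thus, for $\gamma=\bar n_a$ and for $\gamma\in I^-$, the function $x^{n_j}-(Z/\xi^q)^{n_j}$ is uniformly small on $\gamma^\ast Z\oplus\mc B[s']$, for each fixed $Z\in\mc B[s]$. We apply \eqref{eq: local} to the product of $\mu$ with this function, and we obtain the claim for $\alpha$ and $\Theta$. For $\beta$, we have
\[
\beta\circ x^{n_j}=([\varpi](Z)/\xi^q)^{n_j}\beta,
\]
and $[\varpi](Z)/\xi^q\equiv\Pi(Z)/\xi^q$ on $\mc B[s/q]$, because $s/q<\min(t_-,\frac1{q-1})$.

So Proposition~\ref{prop: abstract} applies to $\Phi$, with $N=rq$ and $v(\lambda)=(q-1)t(\chi)$.
\end{proof}

\section{The eigencurve}\label{sec: eigen}
\subsection{Local splitting}
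Let $\mc V$ be a connected affinoid disjoint from $\mc K$. We say that a Fredholm series $Q$ over $\mc V$ is \emph{periodic of density $r>0$} if there are $m$ and $i_0$ such that its slopes satisfy
\[
s_{i+rqm}(\chi)=s_i(\chi)+(q-1)m\,t(\chi)<\infty\qquad(\chi\in\mc V,\ i\geq i_0).
\]
The number of slopes below a given bound is bounded on $\mc V$. So periodicity holds if, above a bound independent of $\chi$, the multiplicity of a slope is invariant under translation by $(q-1)m\,t(\chi)$ and each period contains $rqm$ slopes. By Lemma~\ref{lemma: t} and Proposition~\ref{prop: U}, the series $P_j$ and $\prod_jP_j$ are periodic.
\begin{lemma}\label{lemma: factor}
Let $Q$ be periodic over $\mc V$.
\begin{enumerate}
\item There is a finite covering of $\mc V$ by connected affinoids, over each of which $Q=\prod_{l\geq0}Q_l$ for pairwise coprime polynomials $Q_l$ of bounded degree, with unit leading coefficients.
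\item Every polynomial factor $R$ of $Q$ has a unit leading coefficient.
\item Suppose that $t$ is not constant on $\mc V$. Then the polynomial factors whose leading coefficient has constant valuation have bounded degree.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N=rqm$. The $s_i$ extend to continuous real functions on the Berkovich spectrum of $\mc V$, which is compact and in which the classical points are dense. On all of it, the sequence $s_{i+1}-s_i$ has period $N$ for $i\geq i_0$, and $s_{i_0+N}>s_{i_0}$. So the open sets $\{s_i<s_{i+1}\}$, for $i_0\leq i<i_0+N$, cover it. We refine them to a finite covering by connected affinoids.

Let $\mc V'$ be one of these, with index $i$. Every $i+lN$ is a vertex of the Newton polygon at every point of the spectrum of $\mc V'$. Locally, a constant separates the two slopes at such a vertex, so Weierstrass factorization splits off the first $i+lN$ slopes. These factorizations are unique, so they glue. This proves (1). Furthermore, the slopes of $Q_l$ at $\chi$ are $l(q-1)m\,t(\chi)+O(1)$, uniformly in $l$ and $\chi$.

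Over $\mc V'$ we have $R=\prod_lR_l$, where $R_l$ divides $Q_l$. This proves (2). The valuation of the leading coefficient of $R$ at $\chi$ is the sum of its slopes, that is
\[
\deg R\cdot\big(y(q-1)m\,t(\chi)+O(1)\big),\qquad y=\frac{\sum_ll\deg R_l}{\deg R}.
\]
In (3), one of the $\mc V'$ contains two weights with different values of $t$. Comparing them, we find that $y$ is bounded independently of $R$. Since the $\deg R_l$ are bounded, so is $\deg R$.
\end{proof}

\begin{teo}\label{teo: local}
Let $\mc V\subseteq\mc W$ be a connected affinoid subdomain.
\begin{enumerate}
\item If $\mc V\cap\mc K=\emptyset$, then $P$ is periodic of density $g$ over $\mc V$, and $\mc V$ has a finite covering by affinoids over which $\mc C$ splits.
\item If $\mc V\cap\mc K\neq\emptyset$, then only finitely many irreducible components of $\mc C$ over $\mc V$ are finite over $\mc V$, and $\mc C$ does not split over $\mc V$.
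\end{enumerate}
\end{teo}
\begin{proof}
(1) We apply Lemma~\ref{lemma: factor}(2) to $\prod_jP_j$. It shows that the polynomials $R_1$ and $R_2$ of Proposition~\ref{prop: compare} have unit leading coefficients on $\mc V$, so their slopes are bounded. Above a uniform bound, the multiplicity of a slope of $P$ is therefore half the alternating sum of its multiplicities in the $P_j$. By Propositions~\ref{prop: U} and~\ref{prop: model}, the series $P$ is periodic of density $g$. By Lemma~\ref{lemma: factor}(1), the curve $\mc Z$ splits over the members of a finite covering. By fact (b), so does $\mc C$.

(2) We may replace $\mc V$ by a closed disc that meets $\mc K$. By Lemma~\ref{lemma: t}, there are two points of $\mc V\setminus\mc K$ with different values of $t$. We remove from $\mc V$ finitely many small open discs that cover $\mc V\cap\mc K$, and we obtain a connected affinoid that contains these two points. A finite union of components of $\mc Z$ that are finite over $\mc V$ is defined by a polynomial factor of $P$ with unit leading coefficient. A unit on a disc has constant valuation. So the degree of this factor is bounded, by (1) and Lemma~\ref{lemma: factor}(3). Fact (b) gives the first claim. The second follows, since the fibers of $\mc C$ outside $\mc K$ are infinite.
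\end{proof}
\begin{rmk}
By (1), finitely many slopes determine all the others. So each weight outside $\mc K$ has a neighborhood on which the entire Newton polygon of $\U$ is constant.
\end{rmk}

\subsection{The boundary of the weight space}
We say that a component has \emph{finite degree} if its fibers over the weight space are finite.
\begin{teo}\label{teo: halo}
Let $\varepsilon>0$ be small, and let $\mc A$ be one of the annuli of $\mc W^{<\varepsilon}$.
\begin{enumerate}
\item If $\FP\neq\Q_p$, only finitely many irreducible components of $\mc C$ over $\mc A$ have finite degree, and $\mc C$ does not split over $\mc A$.
\item If $\FP=\Q_p$, then $\mc C$ splits over $\mc A$, and on each piece the slope is a constant multiple of $t(\chi)$. The ratios $s_i/t$ form finitely many arithmetic progressions, apart from finitely many terms.
\end{enumerate}
\end{teo}
\begin{proof}
(1) The series $P(k,X)$, for $k\in\Z$, are defined over one finite extension of $\FP$. By Zariski density, $P$ is invariant under an open subgroup of the Galois group. Each irreducible component of $\mc Z$ over $\mc A$ has an algebraic point, and only finitely many components pass through that point. So each component is stable under an open subgroup.

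Let $R$ be the polynomial that defines a finite union of components of finite degree, and let $f$ be its leading coefficient. By Lemma~\ref{lemma: factor}(2), the function $f$ is a unit on $\mc A$. We claim that it has constant valuation. Then Lemma~\ref{lemma: factor}(3), applied to a fixed closed subannulus of positive width, bounds $\deg R$, and we conclude as in Theorem~\ref{teo: local}.

We pull back $f$ by \eqref{eq: cover} to an annulus $0<v(Z)<\varepsilon'$. Being a unit, it has the form
\[
f(Z)=cZ^n\Big(1+\sum_{i\neq0}a_iZ^i\Big),
\]
with $|a_iZ^i|<1$ on the whole annulus. So $|a_i|\leq1$ for all $i$, and $|a_i|<1$ for $i<0$. Let $\bar f\in Z^n(1+Z\overline{\mathbb F}_p[[Z]])$ be the reduction of $f/c$. We must prove that $n=0$.

By \eqref{eq: Galois}, we have $f\circ[\varrho(\sigma)]=f^\sigma$ for all $\sigma$ in an open subgroup, where $\sigma$ acts on the coefficients. On the inertia group, $\varrho(\sigma)=\operatorname{N}_{\FP/\Q_p}(y)/y$, where $y$ is the value of the Lubin--Tate character. For $y\in\Z_p^\ast$ this is $y^{[\FP:\Q_p]-1}$. Since $\FP\neq\Q_p$, we can take $\sigma$ in the inertia group such that $\varrho(\sigma)$ lies in $1+\varpi\OP$ and has infinite order. Then $\bar f\circ[\varrho(\sigma)]$ is a constant multiple of $\bar f$, and the lowest term shows that the constant is $1$. So $\bar f$ is fixed by a continuous automorphism of $\overline{\mathbb F}_p((Z))$ of infinite order. If $n\neq0$, this field is finite over the closed subfield generated by $\overline{\mathbb F}_p$ and $\bar f$, which is a contradiction.

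(2) We follow \cite[Sections~3 and~4]{LWX}, with a direct computation in place of Atkin--Lehner theory. We take $\varpi=p$, and we use the coordinate on $\mc B$ for which $\kappa_Z(z)=(1+Z)^z$. The $Z^i$ are then dual to the functions $\binom zi$. On the component of $\mc W$ we use the coordinate $w=\chi(\exp p)\exp(-2p)-1$, so that $t(\chi)=v(w)$ on $\mc A$. Let $r=r_1$ and $P_1=\sum_na_n(w)X^n$.

The entries of $\U_{\Theta_1}$ are integral combinations of elements of $\Sigma$ with upper left entry divisible by $p$. It is proved in \cite[Section~3]{LWX} that, for such an element, the coefficient of $\binom zi$ in the image of $\binom zj$ lies in the ideal $(p,w)^{\max(0,i-\lfloor j/p\rfloor)}$ of $\Z_p[[w]]$. Hence
\[
a_n\in(p,w)^{H(n)},\qquad H(n)=\sum_{0\leq i<n}\big(\lfloor i/r\rfloor-\lfloor i/pr\rfloor\big).
\]
For $0<v(w)<1$ we get $v(a_n(w))\geq H(n)v(w)$. Equality holds if and only if the coefficient of $w^{H(n)}$ is a unit, and this does not depend on $w$.

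Let $\chi=x^{k+2}\psi$, with $k\geq0$ and $\psi$ of conductor $p^2$, so $v(w)=1/(p-1)$. Let $V$ be the dual of the space of functions that are polynomials of degree at most $k$ on each coset of $p\Z_p$. It is a quotient $\Sigma$-module of $D_t$, for small $t$. On $V^r$, the operator $\U_{\Theta_1}$ factors through $V_{k+2}^{rp}$, where the action of $I^-$ is twisted by $\psi(d)$. Both spaces have dimension $d_k=rp(k+1)$. The determinant of $\Theta_1$ is a unit, since $I^-$ preserves a lattice. The $(a',a)$ block of $\alpha\beta$ on $V_{k+2}^p$ is $\psi(1+paa')\,\bar n_{a'}n_a\eta$. The determinant of the matrix $(\psi(1+paa'))$ has valuation $p/2$. So the determinant of $\U_{\Theta_1}$ on $V^r$ has valuation
\[
r\Big(\frac{p(k+1)}2+\frac{pk(k+1)}2\Big)=\frac{rp(k+1)^2}2=\frac{H(d_k)}{p-1}.
\]
At this weight, the Newton polygon therefore meets the convex lower bound $Hv(w)$ at $d_k$. If $d_k$ is not a vertex, the two agree on the whole edge through it, including its ends. It follows that they meet at $d_k$ for every $w$ with $0<v(w)<1$, and for every $k$.

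By convexity, the Newton polygon lies below $(H+c_3)v(w)$, for a constant $c_3$. A monomial of $a_n$ whose coefficient is not a unit has valuation at least $H(n)v(w)+1-v(w)$. So these monomials do not affect the polygon when $(c_3+1)v(w)<1$. For such $w$, the polygon is $v(w)$ times the $w$-adic Newton polygon of $P_1$ modulo $p$. Its vertices do not depend on $w$. Hence the zero locus of $P_1$ splits over $\mc A$, with slope proportional to $t(\chi)$ on each piece. By Proposition~\ref{prop: compare} and fact (b), the same holds for $\mc Z$ and $\mc C$. The last claim is Theorem~\ref{teo: local}(1) at one weight of $\mc A$.
\end{proof}
\begin{rmk}
We do not determine the smallest period $m$. When $\FP\neq\Q_p$, we also do not identify the components of finite degree, and we do not decide whether the total number of irreducible components is finite.
\end{rmk}

\end{document}
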